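\documentclass[11pt, a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\reg}{{\rm reg}}
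\newcommand{\rs}{{\rm rs}}
\newcommand{\Gsc}{G_{\rm sc}}
\newcommand{\Gad}{G_{\rm ad}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Commutativity of $\A^1$-connected components]{Chevalley involutions and commutativity of $\A^1$-connected components of exceptional groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simple algebraic group of type $D_4$, $F_4$, $E_6$, $E_7$ or $E_8$ over a field $k$ of characteristic different from $2$. We prove that the group $G(k)/R$ of $R$-equivalence classes and the sheaf of $\A^1$-connected components of $G$ are abelian whenever $G$ acquires a Chevalley involution over a quadratic extension. No isotropy is assumed, over $k$ or over that extension. In type $E_8$, we also show that an involution of any kind over a quadratic extension makes $G(k)/R$ solvable and killed by $6$, and we exhibit $R$-equivalence classes of order $3$.
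\end{abstract}

\maketitle
\tableofcontents

\setlength{\parskip}{4pt plus1pt minus1pt}

\section{Introduction}
\label{section introduction}

The connected components of a topological group form a group, and every group arises in this way. In $\A^1$-homotopy theory, even a connected reductive group $G$ over a field $k$ can have a nontrivial sheaf $\pi_0^{\A^1}(G)$ of $\A^1$-connected components. Balwe, Hogadi and Sawant \cite{BHS} proved that this sheaf is strongly $\A^1$-invariant when $k$ is perfect. For $G$ semisimple and simply connected, they also identified its group of sections over $k$ with the group $G(k)/R$ of $R$-equivalence classes. It is an old question whether $G(k)/R$ is always abelian, and the corresponding question for $\pi_0^{\A^1}(G)$ was raised by Balwe and Sawant \cite[Remark 4.5, Question 4.7]{BS}. Where the answer is affirmative, strong $\A^1$-invariance improves to strict $\A^1$-invariance.

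For classical groups, the known commutativity results come from explicit descriptions of $G(k)/R$. These are due to Voskresenski\u{\i} \cite{Voskresenskii} for ${\rm SL}_1(A)$, to Merkurjev \cite{Merkurjev-adjoint} for adjoint groups and to Chernousov and Merkurjev \cite{CM-unitary, CM-spinor} for special unitary and spinor groups. For exceptional groups, the literature mostly proves that $G(k)/R$ is trivial. This has been done for particular isotropic forms \cite{Prasad, PTW, ACP, Thakur} and over particular fields \cite{Gille, Cesnavicius}; see also \cite{Voronetsky} for solvability results in the isotropic case. In this paper the field is arbitrary, the groups may be anisotropic, and $G(k)/R$ need not be trivial.

An automorphism of order $2$ of a semisimple group is called a \emph{Chevalley involution} if, over an algebraic closure, it acts by inversion on some maximal torus. Our main result is the following.

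\begin{theorem}[Theorem \ref{theorem main} and Corollary \ref{cor sheaf}]
\label{theorem intro main}
Let $G$ be an absolutely almost simple group of type $D_4$ (possibly trialitarian), $F_4$, $E_6$, $E_7$ or $E_8$ over a field $k$ of characteristic different from $2$. Suppose that
\begin{enumerate}[label=$(\alph*)$]
\item $G_E$ has a Chevalley involution for some extension $E/k$ of degree at most $2$; or
\item $G$ is split by a tower of at most two quadratic extensions of $k$.
\end{enumerate}
Then $G(k)/R$ is abelian, and it is killed by $2$ if the type is not $E_6$. Moreover, $\pi_0^{\A^1}(G)$ is a sheaf of abelian groups, which is strictly $\A^1$-invariant if $k$ is perfect.
\end{theorem}

In type $E_8$, condition $(a)$ says that the torsor defining $G$ reduces to the half-spin group ${\rm HSpin}_{16}$ over $E$. Thus, the theorem covers every group of type $E_8$ having a subgroup of type $D_8$, along with all of its forms with respect to quadratic extensions. There is one more conjugacy class of involutions in $E_8$, which is covered by our second result.

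\begin{theorem}[Theorem \ref{theorem solvable} and Theorem \ref{theorem example}]
\label{theorem intro E8}
Let $G$ be a group of type $E_8$ over a field $k$ of characteristic different from $2$. Suppose that $G(E)$ has an element of order $2$ for some extension $E/k$ of degree at most $2$, or that $G$ acquires a parabolic subgroup with Levi factor of type $E_7$ over a separable extension of degree at most $4$. Then $G(k)/R$ is killed by $6$, and hence is locally finite and solvable. Classes of order $2$ and classes of order $3$ both occur for such groups.
\end{theorem}

\begin{remark}
These results fall short of answering the commutativity question for all reductive groups. They say nothing about the generic groups of types $E_6$, $E_7$, $E_8$ and trialitarian $D_4$. Outside type $E_6$, we obtain commutativity by showing that squares are $R$-trivial. The classes of order $3$ in Theorem \ref{theorem intro E8} show that this stronger statement is false for some groups of type $E_8$.
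\end{remark}

A computation in maximal tori reduces Theorem \ref{theorem intro main} to the absence of odd torsion in $G(k)/R$. The groups in question become $R$-trivial over the quadratic closure of $k$, so norm maps on $R$-equivalence classes would finish the proof. No such maps are available, and two constructions take their place. The first one (Proposition \ref{prop roots}) extracts roots in $G(k)/R$. It twists $G$ by a power of the torsor that compares a regular element of $\Lie G$ with the Kostant section, and then trivializes the resulting $G$-torsor by the theorem of Raghunathan and Ramanathan. Its input is a rational curve of regular elements along which that power is trivialized. The second construction (Proposition \ref{prop quadratic}) produces such a curve from any $R$-equivalence over a quadratic extension. The point is that the $(-1)$-eigenspace of a Chevalley involution has more than half the dimension of $\Lie G$, so it meets its Galois conjugate.

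Several ingredients are borrowed. The torsor in question underlies the abelianization of Higgs bundles in \cite{DG, Ngo}, and its relation with involutions goes back to \cite{KR} (see also \cite{Thorne}). Power operations on torsors are studied from a different point of view in \cite{BR}. Intersecting Galois conjugate subgroups is a device familiar from Harder's work \cite{Harder}. The examples in Section \ref{section E8} use well-known elementary abelian subgroups of $E_8$ (see \cite{Griess}) and a variant of the fixed point method of \cite{RY}.

\subsection*{Notations and conventions}
All fields have characteristic different from $2$, and reductive groups are connected. We write $\cO$ for the semilocal ring of $\A^1_k$ at $0$ and $1$. An element of $G(k)$ is \emph{$R$-trivial} if it equals $\gamma(1)$ for some $\gamma \in G(\cO)$ with $\gamma(0)=1$. These elements form a normal subgroup with quotient $G(k)/R$, and $g \sim g'$ means that $g$ and $g'$ have the same class. Any morphism between the underlying varieties of algebraic groups respects $\sim$.

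For a semisimple group $G$, we write $\Gsc$ and $\Gad$ for the associated simply connected and adjoint groups. The commutator map of $\Gsc$ descends to a morphism $c: \Gad \times \Gad \to \Gsc$. If the center of $G$ is killed by $2$, then the squaring map of $G$ descends to a morphism $s: \Gad \to G$. For brevity, an \emph{exceptional group} will mean an absolutely almost simple group of type $D_4$, $F_4$, $E_6$, $E_7$ or $E_8$.

\section{Preliminaries on \texorpdfstring{$R$}{R}-equivalence and torsors}
\label{section preliminaries}

This section collects three tools: a bound for the exponent of $G(k)/R$, a triviality criterion for torsors, and a reduction to characteristic $0$.

\begin{lemma}
\label{lemma basic}
Let $G$ be a reductive group over an infinite field $k$.
\begin{enumerate}[label=$(\arabic*)$]
\item If $U$ is open in an affine space and $f: U \to G$ is a morphism, then $f(U(k))$ lies in a single $R$-equivalence class.
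\item Every $R$-equivalence class is Zariski dense in $G$. In particular, it contains a regular semisimple element.
\item If $G$ is quasi-split and either simply connected or adjoint, then $G(k)/R=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), restrict $f$ to the line through two given points. Since $G$ is unirational \cite[Theorem 18.2]{Borel}, (1) gives one dense class, and the others are its translates. In the situation of (3), a maximal torus of a Borel subgroup is quasi-trivial. So the big cell is open in an affine space, and we conclude by (1) and (2).
\end{proof}

\begin{lemma}
\label{lemma exponent}
Let $G$ be an exceptional group over a field $k$ of characteristic $0$. Put $h = 6, 6, 12, 18, 30$ in types $D_4, F_4, E_6, E_7, E_8$, respectively.
\begin{enumerate}[label=$(\arabic*)$]
\item The group $G(k)/R$ is killed by $h$.
\item If the type is not $E_6$, then $s(g)^{h/2}$ is $R$-trivial in $\Gsc(k)$ for every $g \in \Gad(k)$.
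\item If the type is $E_6$, then $\Gsc(k)/R$ is killed by $18$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{lemma basic}(2), it is enough to consider elements of a maximal torus. Let $T_{\rm sc} \to T_{\rm ad}$ be corresponding maximal tori of $\Gsc$ and $\Gad$, and let $\Sigma$ be the set of long roots. Let $S$ be the torus whose cocharacter lattice is generated by symbols $e_\alpha$, for $\alpha \in \Sigma$, subject to $e_{-\alpha} = -e_\alpha$. It is a product of Weil restrictions of tori of dimension $1$. Since a torus of dimension $1$ is open in a projective line, we have $S(k)/R = 1$. The maps on cocharacters
\[
x \mapsto \sum_{\alpha \in \Sigma/\pm} \langle \alpha, x \rangle e_\alpha \quad \text{and} \quad e_\alpha \mapsto \alpha^\vee
\]
define homomorphisms $T_{\rm ad} \to S \to T_{\rm sc}$. Their composite commutes with the Weyl group, so it is a scalar on rational cocharacters. Its trace is $|\Sigma|$, so the scalar is $|\Sigma|/{\rm rank}(G) = h$. This proves (1) and (2).

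For (3), let $\Sigma$ instead be the set of the $54$ weights of the two minuscule representations. Identify roots with coroots by the invariant form and put $\lambda^\vee = 3\lambda$ for $\lambda \in \Sigma$. The same formulas define $T_{\rm sc} \to S \to T_{\rm sc}$. Since $(\lambda, \lambda) = 4/3$, the composite is the scalar $27 \cdot 4/6 = 18$.
\end{proof}

\begin{lemma}
\label{lemma torsor}
Let $G$ be a reductive group over a field $k$ of characteristic $0$. Let $V$ be a finite-dimensional vector space and let $V^\circ \subset V$ be an open subset whose complement has codimension at least $2$. If a $G$-torsor $\cP$ on $V^\circ$ is trivial at a point $v_0 \in V^\circ(k)$, then it is trivial on a Zariski neighborhood of any finite subset of $V^\circ$.
\end{lemma}
\begin{proof}
Let $v \in V(K)$ be the generic point, where $K = k(V)$. By the assumption on the codimension, the line $t \mapsto v_0 + t(v - v_0)$ maps $\A^1_K$ into $V^\circ$. In characteristic $0$, every $G$-torsor on $\A^1_K$ is pulled back from $K$ by \cite{RR}. Comparing $t=0$ with $t=1$, we see that $\cP$ is generically trivial. A generically trivial $G$-torsor over a regular semilocal domain containing an infinite field is trivial \cite[Theorem 1]{FP}.
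\end{proof}

\begin{remark}
\label{remark specialization}
Let $k$ have characteristic $p>2$, and let $B$ be a complete discrete valuation ring with residue field $k$ and fraction field $K$ of characteristic $0$. A semisimple group $G$ over $k$ lifts to $B$ by \cite[Expos\'e XXIV, 1.21]{SGA3}, and $k$-points lift by smoothness. By \cite[Theorem A.10]{CTHHKPS}, there is a homomorphism $G(K)/R \to G(k)/R$ compatible with the reduction map $G(B) \to G(k)$. So an element of $G(B)$ that is $R$-trivial over $K$ has $R$-trivial reduction.

The hypotheses of Theorems \ref{theorem intro main} and \ref{theorem intro E8} pass from $G$ to $G_K$. Separable extensions lift to unramified ones, and splittings and parabolic subgroups lift by Hensel's lemma. Involutions lift because the scheme of homomorphisms $\mu_2 \to \Aut(G)$ is smooth \cite[Expos\'e XI, 4.2]{SGA3}. The $(-1)$-eigenspace of a Chevalley involution on $\Lie G$ has dimension $(\dim G + {\rm rank}(G))/2$. This dimension is preserved by lifting, and it characterizes Chevalley involutions in characteristic $0$ (see \cite{KR}).
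\end{remark}

\section{Regular centralizers and roots of \texorpdfstring{$R$}{R}-equivalence classes}
\label{section roots}

Throughout this section, $k$ has characteristic $0$ and $G$ is a semisimple group over $k$ whose center is killed by $2$. We write $\fg = \Lie G$ and denote the adjoint action by $gX$. Our goal is a criterion for an element of $G(k)/R$ to be a power.

\subsection{The Kostant torsor} \hfill
\label{subsection Kostant}

The facts used here are due to Kostant \cite{Kostant-63}; see also \cite[Sections 1.2, 1.3, 2.1]{Ngo}. Let $\fg^\rs \subset \fg^\reg \subset \fg$ be the open sets of regular semisimple and of regular elements. The complement of $\fg^\reg$ has codimension $3$. The centralizers in $G$ and in $\Gad$ form smooth \emph{commutative} group schemes $I$ and $I_{\rm ad}$ over $\fg^\reg$, which are tori over $\fg^\rs$. Consequently, $s$ restricts to a homomorphism $I_{\rm ad} \to I$.

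Let $G_0$ be a pinned quasi-split inner form of $G$, with Lie algebra $\fg_0$. Let $P$ be the $\Gad$-torsor of isomorphisms $G_0 \to G$ belonging to a fixed inner twisting. It identifies the adjoint quotients of $\fg_0$ and $\fg$. Denote this common quotient by $\fc$ and the quotient map by $\chi: \fg \to \fc$. The pinning gives a principal $\mathfrak{sl}_2$-triple $(e, 2\rho^\vee, f)$ in $\fg_0$. The slice $f + \fg_0^e$ maps isomorphically onto $\fc$, and its inverse is the Kostant section $\kappa: \fc \to \fg_0^\reg$. The morphism $P \times \fc \to \fg^\reg$ given by $(\varphi, a) \mapsto \varphi(\kappa(a))$ is smooth and surjective. Therefore,
\[
\cT := \{ (X, \varphi) \in \fg^\reg \times P \mid \varphi(\kappa(\chi(X))) = X \}
\]
is an $I_{\rm ad}$-torsor over $\fg^\reg$. The group $G$ acts on it by $g(X, \varphi) = (gX, g \circ \varphi)$.

For $n \geq 1$, let $\cT^n$ be the $n$-fold contracted product of $\cT$ with itself. This is again an $I_{\rm ad}$-torsor over $\fg^\reg$ with a compatible action of $G$. If $gX = X$, then $g$ acts on the fiber $\cT^n_X$ by the image of $g^n$ in $(I_{\rm ad})_X$.

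\begin{definition}
\label{defn admissible}
An element $g \in G(k)$ is \emph{$n$-admissible} if there is an $\cO$-point $y$ of the total space of $\cT^n$ such that $y(1) = g\, y(0)$.
\end{definition}

\begin{proposition}
\label{prop roots}
Let $g \in G(k)$ be $n$-admissible and let $N$ be a positive multiple of $2n$. Then the class of $g$ is an $(N-1)$-th power in $G(k)/R$.
\end{proposition}
\begin{proof}
Let $y$ be as in Definition \ref{defn admissible}. For any $\gamma \in G(\cO)$ with $\gamma(0)=1$, we may replace $(g,y)$ by $(\gamma(1)g, \gamma y)$. By Lemma \ref{lemma basic}(2), we may therefore assume that $g$ lies in a maximal torus $T$. Choose a regular $X_1 \in (\Lie T)(k)$, so that $I_{X_1} = T$ and $gX_1 = X_1$. Let $X \in \fg^\reg(\cO)$ be the image of $y$ and put $X_0 = X(0)$. Then $X(1) = gX_0$.

Consider the homomorphism $\nu = s^{N/2n}: I_{\rm ad} \to I$. Let $\cP$ be the quotient of $G \times \cT^n$ by the relations
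\[
[x\, \nu(i), u] = [x, iu], \qquad i \in I_{\rm ad}.
\]
It is a left $G$-torsor over $\fg^\reg$. Since $\nu$ commutes with conjugation, the formula
\[
\rho [x, u] := [x g^{-1}, g u]
\]
defines an automorphism $\rho$ of $\cP$. It covers the action of $g$ on $\fg^\reg$ and commutes with the left action of $G$.

The point $[1, y(0)]$ trivializes $\cP$ at $X_0$. By Lemma \ref{lemma torsor}, $\cP$ has a section $\epsilon$ over an open set $U$ containing $X_0$, $gX_0$ and $X_1$. Define a morphism $\alpha: U \cap g^{-1}U \to G$ by
\[
\rho(\epsilon(Y)) = \alpha(Y)\, \epsilon(gY).
\]
Its domain is open in $\fg$ and contains $X_0$ and $X_1$. So $\alpha(X_0) \sim \alpha(X_1)$ by Lemma \ref{lemma basic}(1). We compute both sides.

The morphism $X$ maps $\Spec \cO$ into $U$, because it does so on the two closed points. Hence, $\epsilon(X) = \beta \cdot [1,y]$ for some $\beta \in G(\cO)$. Since $\rho[1,y(0)] = [g^{-1}, y(1)]$, we get
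\[
\alpha(X_0) = \beta(0)\, g^{-1} \beta(1)^{-1} \sim \beta(0)\, g^{-1} \beta(0)^{-1}.
\]

Next, write $\epsilon(X_1) = [x,u]$ over an algebraic closure. Every Galois conjugate of $x$ lies in $xT$, so $z := xgx^{-1}$ belongs to $G(k)$. The element $g$ acts on $\cT^n_{X_1}$ by the image of $g^n$, and $\nu$ sends this image to $g^N$. Thus $\rho[x,u] = [xg^{N-1}, u]$, which means that $\alpha(X_1) = z^{N-1}$. It follows that $g \sim (\beta(0)^{-1} z^{-1} \beta(0))^{N-1}$.
\end{proof}

\subsection{Chevalley involutions} \hfill
\label{subsection involutions}

We now show that Chevalley involutions trivialize $\cT^2$. Let $\iota$ be the pinned automorphism of $G_0$ inducing $-w_0$ on the root system, where $w_0$ is the longest element of the Weyl group $W$. Let $\theta_0$ be the composite of $\iota$ with conjugation by $\rho^\vee(-1)$. It is defined over $k$ and satisfies $\theta_0^2=1$, $\theta_0(e) = -e$ and $\theta_0(f) = -f$. So $-\theta_0$ preserves the slice $f + \fg_0^e$. It acts trivially on $\fc$, since it acts by $w_0$ on the pinned Cartan subalgebra. Hence,
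\begin{equation}
\label{eqn Kostant}
\theta_0(\kappa(a)) = -\kappa(a) \quad \text{for all } a \in \fc.
\end{equation}

Over an algebraic closure, $\theta_0$ and all Chevalley involutions lie in the outer class of $-1$. If an automorphism in this class sends a regular semisimple element $X$ to $-X$, then it inverts the torus centralizing $X$. Indeed, it acts on the Lie algebra of that torus by $-w$ for some $w \in W$ fixing $X$, and so $w=1$.

\begin{lemma}
\label{lemma involution}
Let $S$ be a $k$-scheme and let $X \in \fg^\rs(S)$. Every automorphism $\theta$ of $G_S$ which is a Chevalley involution on geometric fibers and satisfies $\theta(X) = -X$ determines a section $\eta(\theta, X)$ of $\cT^2_X$. This construction commutes with base change, and
\[
g\, \eta(\theta, X) = \eta(g \theta g^{-1}, gX) \quad \text{for } g \in G(S).
\]
Conversely, if $\cT^2_X$ is trivial, then such a $\theta$ exists.
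\end{lemma}
\begin{proof}
By \eqref{eqn Kostant}, the rule $j(\varphi) = \theta \circ \varphi \circ \theta_0$ defines a map $j: \cT_X \to \cT_X$. Since $\theta$ inverts $(I_{\rm ad})_X$, we have $j(t \varphi) = t^{-1} j(\varphi)$ for $t \in (I_{\rm ad})_X$. So the local section $\varphi \otimes j(\varphi)$ of $\cT^2_X$ does not depend on $\varphi$. We take it to be $\eta(\theta, X)$, and the stated compatibilities are immediate.

Conversely, a section of $\cT^2_X$ has the form $\varphi \otimes j(\varphi)$ for a map $j$ with $j(t\varphi) = t^{-1}j(\varphi)$. Put $\theta = j(\varphi) \circ \theta_0 \circ \varphi^{-1}$. This is the composite of $\varphi \theta_0 \varphi^{-1}$, an involution inverting $(I_{\rm ad})_X$, with conjugation by an element of that torus. Hence, $\theta$ is a Chevalley involution sending $X$ to $-X$. Replacing $\varphi$ by $t\varphi$ changes $\theta$ to $t^{-1} \theta t^{-1} = \theta$, so $\theta$ is defined over $S$.
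\end{proof}

\begin{corollary}
\label{cor quadratic split}
If $G$ is split by a quadratic extension $E/k$, then $G$ has a Chevalley involution over $k$.
\end{corollary}
\begin{proof}
The Weil restriction of the variety of Borel subgroups of $G_E$ is rational. So some Borel subgroup of $G_E$ is opposite to its Galois conjugate. The intersection of the two descends to a maximal torus $T$ of $G$ split by $E$. The group $H^1(k, T_{\rm ad})$ is killed by $2$, so $\cT^2_X$ is trivial for any regular $X \in (\Lie T)(k)$. Apply Lemma \ref{lemma involution}.
\end{proof}

\begin{proposition}
\label{prop quadratic}
Let $E/k$ be a quadratic extension such that $G_E$ has a Chevalley involution. If $g \in G(k)$ is $R$-trivial in $G(E)$, then $g$ is $4$-admissible.
\end{proposition}
\begin{proof}
Let $\sigma$ generate ${\rm Gal}(E/k)$, let $\theta$ be a Chevalley involution of $G_E$ and let $\fp \subset \fg_E$ be its $(-1)$-eigenspace. We first claim that, after conjugating $\theta$ by an element of $G(E)$,
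\begin{equation}
\label{eqn transversal}
\fp + \sigma \fp = \fg_E \quad \text{and} \quad \fp \cap \sigma \fp \text{ contains a regular semisimple element}.
\end{equation}
This is an open condition on the conjugating element in $R_{E/k}(G_E)$, and $G(E)$ is dense in that group. So it suffices to satisfy the condition over an algebraic closure, where $\fp$ and $\sigma\fp$ may be conjugated independently. There, all Chevalley involutions are conjugate: two of them inverting the same maximal torus differ by an element of that torus, and a square root of this element conjugates one to the other. Let $T$ be a maximal torus inverted by $\theta$ and let $e_\alpha$ be root vectors. Then $\fp$ is spanned by $\Lie T$ and the vectors $e_\alpha - \theta(e_\alpha)$, where $\theta(e_\alpha)$ has weight $-\alpha$. Choose $t \in T$ with $\alpha(t)^2 \neq 1$ for all roots $\alpha$. Then $\fp + t\fp = \fg$ and $\fp \cap t\fp = \Lie T$, which proves the claim.

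Put $\cO_E = \cO \otimes_k E$ and choose $x \in G(\cO_E)$ with $x(0)=1$ and $x(1) = g$. The involution $\theta_x = x \theta x^{-1}$ has $(-1)$-eigenspace $\fp_x = x(\fp \otimes_E \cO_E)$. As $g$ is fixed by $\sigma$, the pair $(\fp_x, \sigma\fp_x)$ specializes to $(\fp, \sigma\fp)$ at $0$ and to $(g\fp, g\sigma\fp)$ at $1$. By \eqref{eqn transversal} and Nakayama's lemma, $\fp_x + \sigma\fp_x = \fg \otimes \cO_E$. Therefore $\fp_x \cap \sigma\fp_x$ is a direct summand, and its formation commutes with both specializations. Being stable under $\sigma$, it descends to a direct summand $\fa$ of $\fg \otimes \cO$ with $\fa(1) = g\,\fa(0)$.

Choose a regular semisimple $X_0 \in \fa(0)$, and then $X \in \fa$ with $X(0) = X_0$ and $X(1) = gX_0$. We have $X \in \fg^\rs(\cO)$ and $\theta_x(X) = -X$. Lemma \ref{lemma involution} gives a section $\eta = \eta(\theta_x, X)$ of $\cT^2_X$ over $\cO_E$ satisfying $\eta(1) = g\,\eta(0)$. The section $y = \eta \otimes \sigma\eta$ of $\cT^4_X$ is invariant under $\sigma$, so it is defined over $\cO$. It satisfies $y(1) = g\,y(0)$.
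\end{proof}

\section{Commutativity of the sheaf of \texorpdfstring{$\A^1$}{A1}-connected components}
\label{section commutativity}

A Chevalley involution persists under field extensions, so Proposition \ref{prop quadratic} can be applied at each step of a tower of quadratic extensions. We start at the top of the tower.

\begin{lemma}
\label{lemma quadratically closed}
Let $F$ be a quadratically closed field of characteristic $0$ and let $G$ be an exceptional group over $F$ having a Chevalley involution $\theta$. Then $\Gsc(F)/R = 1$. If the type is $E_6$, then also $\Gad(F)/R=1$.
\end{lemma}
\begin{proof}
By Merkurjev's theorem \cite{Merkurjev-K2}, the Brauer group of $F$ has no $2$-primary torsion. Quadratic forms over $F$ are split, and $F$ has no quadratic extensions. By the classification of classical groups, all groups over $F$ of types $A_1$, $A_7$, $C_n$ and non-trialitarian $D_n$ are therefore split.

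Let $H$ be the identity component of the fixed subgroup of $\theta$. If $G$ has type $F_4$, $E_6$, $E_7$ or $E_8$, then $H$ has type $C_3 \times A_1$, $C_4$, $A_7$ or $D_8$, respectively. So $H$ has a split maximal torus $S$. The centralizer of $S$ in $G$ is a maximal torus \cite[Lemma 5.3]{Richardson}. Thus, a general cocharacter of $S$ defines a Borel subgroup of $G$, and Lemma \ref{lemma basic}(3) applies. It also applies if $G$ has non-trialitarian type $D_4$.

Suppose that $G$ is trialitarian. Then $H$ has absolute type $A_1^4$, so it has a factor isogenous to $R_{L/F}({\rm SL}_1(Q))$, where $L/F$ is an extension of degree $d \leq 4$ and $Q$ is a quaternion algebra over $L$. The condition $q^2 \in F$ on a pure quaternion $q$ is a system of $d-1$ quadratic forms in $3d$ variables over $F$. Over a quadratically closed field, $m$ quadratic forms in more than $m(m+1)/2$ variables have a common nontrivial zero \cite{Leep}. So there is a pure $q \neq 0$ with $q^2 = b^2$ for some $b \in F$. Then $q-b$ is a zero divisor, so $Q$ is split and $G$ is isotropic. By Prasad's theorem \cite{Prasad}, $\Gsc(F)$ is generated by the points of unipotent radicals of parabolic subgroups, and these points are $R$-trivial.
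\end{proof}

We can now prove the main theorem.

\begin{theorem}
\label{theorem main}
Let $G$ be an exceptional group over $k$ satisfying $(a)$ or $(b)$ of Theorem \ref{theorem intro main}.
\begin{enumerate}[label=$(\arabic*)$]
\item For all $a, b \in \Gad(k)$, the commutator $c(a,b)$ is $R$-trivial in $\Gsc(k)$. In particular, $G(k)/R$ is abelian.
\item If the type is not $E_6$, then $s(a)$ is $R$-trivial in $\Gsc(k)$ for all $a \in \Gad(k)$. In particular, $G(k)/R$ is killed by $2$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Remark \ref{remark specialization}, we may assume that $k$ has characteristic $0$. Put $G' = \Gad$ in type $E_6$ and $G' = \Gsc$ otherwise. The center of $G'$ is killed by $2$, so Section \ref{section roots} applies to it. By Corollary \ref{cor quadratic split}, condition $(b)$ implies condition $(a)$. Let $E$ be as in $(a)$.

We claim that every element of $G'(k)/R$ has order a power of $2$. Let $g \in G'(k)$. By Lemma \ref{lemma quadratically closed}, $g$ becomes $R$-trivial over a quadratic closure of $E$. Hence, it becomes $R$-trivial at the top of a finite tower of quadratic extensions
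\[
k = k_0 \subset k_1 \subset \cdots \subset k_m \quad \text{with } E \subset k_1.
\]
For each $i \geq 1$, the group $G'_{k_i}$ has a Chevalley involution. Apply Proposition \ref{prop quadratic}, and then Proposition \ref{prop roots} with $N = 2^{12}$. We find that every element of the kernel of $G'(k_{i-1})/R \to G'(k_i)/R$ is a $4095$-th power in $G'(k_{i-1})/R$. Now $45$ divides $4095$, and $G'(k_{i-1})/R$ is killed by $180$ by Lemma \ref{lemma exponent}(1). So this kernel is killed by $4$. It follows that $g^{4^m}$ is $R$-trivial over $k$, as claimed.

Suppose that the type is not $E_6$. By Lemma \ref{lemma exponent}(2), the class of $s(a)$ is killed by the odd integer $h/2$. By the claim, it is trivial. This proves (2), and (1) follows from the identity
\[
c(a,b) = s(a)\, s(a^{-1}b)\, s(b)^{-1}.
\]

Suppose that the type is $E_6$, and consider $\pi: \Gsc(k)/R \to \Gad(k)/R$. Cubes in $\Gad(k)$ lift to $\Gsc(k)$, so the claim shows that $\pi$ is surjective. The kernel of $\pi$ is central, because $c$ respects $R$-equivalence. By Lemma \ref{lemma exponent}(3), $\Gsc(k)/R$ is killed by $18$. Therefore its quotient $\Gad(k)/R$ is killed by $2$, and $\Gsc(k)/R$ is nilpotent. So $\Gsc(k)/R$ is the product of a central $3$-group and a group killed by $2$, and hence is abelian. Since $\pi$ is surjective, (1) follows.
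\end{proof}

\begin{corollary}
\label{cor sheaf}
Let $G$ be a reductive group over $k$. Write the simply connected cover of its derived group as $\widetilde G = \prod_i R_{k_i/k}(G_i)$, with $G_i$ absolutely almost simple over $k_i$. Suppose that each $G_i$ satisfies the hypotheses of Theorem \ref{theorem main}. Then $G(k)/R$ is abelian and $\pi_0^{\A^1}(G)$ is a sheaf of abelian groups. If $k$ is perfect, then $\pi_0^{\A^1}(G)$ is strictly $\A^1$-invariant.
\end{corollary}
\begin{proof}
The hypotheses are preserved by every field extension $F/k$. The commutator map of $G$ factors through $c: \Gad \times \Gad \to \widetilde G$. By Theorem \ref{theorem main}, every commutator in $G(F)$ is therefore the image of an $R$-trivial element of $\widetilde G(F)$. This proves the first assertion.

Let $X$ be a smooth irreducible $k$-scheme with function field $F$. An $R$-trivial element of $\widetilde G(F)$ is trivial in $\pi_0^{\A^1}(\widetilde G)(F)$ by \cite[Theorem 1.3]{BHS}. So the quotient $\pi_0^{\A^1}(G)(F)$ of $G(F)$ is abelian. The group $\pi_0^{\A^1}(G)(X)$ embeds into it by \cite[Lemma 2.5]{BHS}. Finally, if $k$ is perfect, then $\pi_0^{\A^1}(G)$ is strongly $\A^1$-invariant by \cite[Theorem 1.1]{BHS}. Over a perfect field, a strongly $\A^1$-invariant sheaf of abelian groups is strictly $\A^1$-invariant \cite[Theorem 5.46]{Morel}.
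\end{proof}

\section{Torsion in \texorpdfstring{$R$}{R}-equivalence classes of groups of type \texorpdfstring{$E_8$}{E8}}
\label{section E8}

By Lemma \ref{lemma exponent}, only the primes $2$, $3$ and $5$ can occur in $G(k)/R$ for $G$ of type $E_8$. We first exclude $5$ under the hypotheses of Theorem \ref{theorem intro E8}. We then show that $2$ and $3$ cannot be excluded.

\subsection{Solvability} \hfill
\label{subsection solvability}

\begin{lemma}
\label{lemma long roots}
Let $G$ be a group of type $E_8$ over a field $k$ of characteristic $0$. Let $V \subset \P(\fg)$ be the variety of root lines, that is, of parabolic subgroups with Levi factor of type $E_7$. Suppose that $V(E) \neq \emptyset$ for an \'etale $k$-algebra $E$ of degree $m \in \{2,3,4\}$. Then every $g \in G(k)$ is $72^2$-admissible.
\end{lemma}
\begin{proof}
We begin over an algebraic closure. Let $\fm \subset \fg$ be the simple subalgebra attached to a root subsystem of the type given in the table below; it is unique up to conjugacy. Let $\fh$ be its normalizer, $M$ the variety of its conjugates, and $V_\fm \subset V$ the variety of its root lines.
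\[
\begin{array}{c|c|c|c|c}
m & \fm & \fh & \dim M & \dim V_\fm \\ \hline
2 & A_1 & A_1 + E_7 & 112 & 1 \\
3 & A_2 & A_2 + E_6 & 162 & 3 \\
4 & D_4 & D_4 + D_4 & 192 & 9
\end{array}
\]
In each case, $\fm$ is generated by $m$ of its root lines \cite[Theorem 8.2]{CSUW}. Consider the variety of tuples $(\fm', \ell_1, \ldots, \ell_m)$ in which $\fm' \in M$ and the lines $\ell_i \in V_{\fm'}$ generate $\fm'$. It is irreducible of dimension $\dim M + m \dim V_\fm = 57m = \dim V^m$, and it maps injectively to $V^m$. By Zariski's main theorem, it is identified with an open subset of $V^m$. This subset is stable under $G$, the Galois group and permutations of the factors. It therefore gives a dense $G$-stable open subset $\Omega$ of $R_{E/k}(V_E)$, with a $G$-equivariant $k$-morphism $\Omega \to M$.

Since $V(E) \neq \emptyset$, the variety $R_{E/k}(V_E)$ is rational, and we can choose $v \in \Omega(k)$. The parabolic subgroups $v$ and $gv$ of $G_E$ have a common opposite, so they lie in an open subset of $R_{E/k}(V_E)$ isomorphic to an affine space. The line through them gives an $\cO$-point of $\Omega$, and hence of $M$. Taking normalizers, we get a subalgebra $\fh_\cO \subset \fg \otimes \cO$. It is a direct summand with geometric fibers conjugate to $\fh$, and $\fh_\cO(1) = g\,\fh_\cO(0)$.

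As $\fh$ has rank $8$, there is $X \in \fh_\cO$ with $X(0)$ regular semisimple and $X(1) = gX(0)$. Let $T$ be the $\cO$-torus centralizing $X$. Then $\Lie T \subset \fh_\cO$, so the roots of $\fh_\cO$ form a subsystem $\Sigma$ stable under the fundamental group of $\Spec \cO$. For $\alpha \in \Sigma$, let $h_\alpha \in \{2,3,6,12,18\}$ be the Coxeter number of the component containing $\alpha$. The trace computation of Lemma \ref{lemma exponent}, applied to each component, gives
\[
\sum_{\alpha \in \Sigma} \frac{36}{h_\alpha} \langle \alpha, x \rangle\, \alpha^\vee = 72\, x
\]
for every cocharacter $x$. So the $72$-nd power map of $T$ factors through the quasi-trivial $\cO$-torus $S$ with cocharacter lattice $\Z[\Sigma]$.

Since $H^1(\cO, S) = 0$, the torsor $\cT^{72}_X$ has a section $\eta$. Write $g\,\eta(0) = \tau\, \eta(1)$, where $\tau$ is a $k$-point of the fiber of $T$ at $1$. Then $\tau^{72}$ lifts to $S$. The group $S(\cO)$ is the unit group of a finite \'etale $\cO$-algebra, so it surjects onto the product of the groups of $k$-points of the two closed fibers. Hence, there is $\delta \in T(\cO)$ with $\delta(0)=1$ and $\delta(1) = \tau^{72}$. The section $y = \delta \cdot \eta^{\otimes 72}$ satisfies $y(1) = g\,y(0)$.
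\end{proof}

\begin{theorem}
\label{theorem solvable}
Let $G$ be a group of type $E_8$ over $k$ satisfying one of the hypotheses of Theorem \ref{theorem intro E8}. Then $G(k)/R$ is killed by $6$, and it is locally finite and solvable.
\end{theorem}
\begin{proof}
We first bound the exponent, and for this we may assume by Remark \ref{remark specialization} that $k$ has characteristic $0$. Suppose that $V$ has a point over an extension of degree at most $4$. Then Lemma \ref{lemma long roots} applies, with $E = k \times k$ if the degree is $1$. Choose a multiple $N$ of $2 \cdot 72^2$ with $N \equiv 1 \pmod 5$. By Proposition \ref{prop roots}, every element of $G(k)/R$ is a fifth power. Since this group is killed by $30$, it is killed by $6$.

Suppose instead that $G(E)$ contains an involution, where $[E:k] \leq 2$. Its centralizer has type $D_8$ or $A_1 + E_7$. In the first case it is a Chevalley involution, and Theorem \ref{theorem main} applies. In the second case, the factor of type $A_1$ splits over an extension of $E$ of degree at most $2$. The variety $V$ has a point over this extension, and we are back in the previous situation.

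Groups killed by $6$ are locally finite \cite{Hall}, and the finite ones are solvable of bounded derived length \cite{HH}. This gives the last assertion.
\end{proof}

\subsection{Classes of order \texorpdfstring{$2$}{2} and \texorpdfstring{$3$}{3}} \hfill
\label{subsection examples}

Let $A$ be a finite abelian group acting on a projective variety $Z$ over $\C$. We say that two points of $Z^A$ are \emph{linked} if they are joined by a finite chain of points of $Z^A$ with the following property: any two consecutive points lie in the same connected component of $Z^{\ker \psi}$ for some character $\psi$ of $A$.

Let $A$ act on $L = \C(y_1, \ldots, y_m)$ by multiplying each variable by a character. Specializing $y_m, \ldots, y_1$ successively to $0$ gives a map ${\rm sp}: Z(L)^A \to Z(\C)^A$.

\begin{lemma}
\label{lemma fixed points}
Let $A$ act on a further variable $t$ by a character, and let $\gamma \in Z(L(t))^A$. Then ${\rm sp}(\gamma(0))$ and ${\rm sp}(\gamma(\infty))$ are linked.
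\end{lemma}
\begin{proof}
If $m=0$, then $\gamma$ is a morphism $\P^1 \to Z^{\ker \psi}$, where $\psi$ is the character of $t$. In general, write $L = L'(y)$ with $y = y_m$. Embed $Z$ into a projective space and write $\gamma = \sum v_{ij} y^i t^j$ in homogeneous coordinates, where the $v_{ij}$ are vectors over $L'$. Consider the lower convex hull of the points $(j,i)$ with $v_{ij} \neq 0$. The coefficients at its first and last vertices represent the specializations of $\gamma(0)$ and $\gamma(\infty)$ at $y=0$.

An edge with primitive direction $(b,a)$, where $b>0$, determines the monomial valuation over $L'$ that takes the value $b$ on $y$ and $-a$ on $t$. This valuation is $A$-invariant. Its residue field is $L'(u)$ with $u = y^a t^b$, and $A$ acts on $u$ by a character. The reduction of $\gamma$ is a point of $Z(L'(u))^A$, whose values at $u=0$ and $u = \infty$ are the coefficients at the two ends of the edge. We conclude by applying the induction hypothesis to each edge.
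\end{proof}

\begin{theorem}
\label{theorem example}
Let $(p,m)$ be $(2,9)$ or $(3,5)$. Over $K = \C(x_1, \ldots, x_m)$, there is a group $G$ of type $E_8$, split by a cyclic extension of degree $p$, such that $G(K)/R$ has an element of order $p$.
\end{theorem}
\begin{proof}
Let $H$ be the complex group of type $E_8$, with maximal torus $T$ and root lattice $\Lambda$. A lift of a Coxeter element to the normalizer of $T$ has order $30$ \cite{Kostant-59}. Let $n$ be its $(30/p)$-th power and let $w$ be the image of $n$ in the Weyl group. The eigenvalues of $w$ are primitive $p$-th roots of unity. So $T^w$ has character group $\Lambda/(1-w)\Lambda \simeq (\Z/p)^{m-1}$, and
\[
A := T^w \times \langle n \rangle \simeq (\Z/p)^m.
\]

The map $1-w$ multiplies squared lengths by $4$ if $p=2$ and by $3$ if $p=3$. Thus, no root lies in $(1-w)\Lambda$. Moreover, two distinct roots that are congruent modulo $(1-w)\Lambda$ have inner product $-2$ if $p=2$ and $-1$ if $p=3$. A congruence class therefore contains at most $p$ roots, so the roots congruent to $\alpha$ are exactly the $w^i \alpha$.

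We first show that the centralizer $H^A$ equals $A$. Since no root is trivial on $T^w$, the centralizer of $T^w$ has identity component $T$. So $H^A$ normalizes $T$. Let $u$ be the image in the Weyl group of an element of $H^A$. It commutes with $w$ and acts trivially on $\Lambda/(1-w)\Lambda$, so each root lies in one of the subspaces $\ker(u - w^i)$. These subspaces are mutually orthogonal and the root system is irreducible. Hence, $u$ is a power of $w$, and $H^A = A$.

Next, we show that for every character $\psi$ of $A$,
\begin{equation}
\label{eqn components}
A \cap (H^{\ker \psi})^\circ \subset T^w.
\end{equation}
If $\psi$ is trivial on $T^w$, then $(H^{\ker \psi})^\circ \subset T$, and \eqref{eqn components} is clear. Suppose that it is not. Since $H^A$ is finite, $\Lie H^{\ker\psi}$ is the sum of the eigenspaces of $A$ for $\psi^{\pm 1}$. It is therefore contained in the sum of the root spaces for the roots $\pm w^i\alpha$, for a single root $\alpha$. So $(H^{\ker \psi})^\circ$ centralizes a subtorus of $T$ of positive dimension. An element of $A$ with this property lies in $T^w$, which proves \eqref{eqn components}.

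Let $A$ act faithfully and diagonally on $L = \C(y_1, \ldots, y_m)$, with fixed field $K$ generated by $x_i = y_i^p$. Let $G$ be the twist of $H_K$ by $L/K$, where $A$ acts on $H$ by conjugation. Over the fixed field of $T^w$, the twisting cocycle takes values in the split torus $T$. So $G$ is split by this cyclic extension of degree $p$. The element $n$ lies in $G(K) = H(L)^A$, and it remains to show that it is not $R$-trivial.

Let $Z$ be the wonderful compactification of $H$ \cite{DP}, with $A$ acting by conjugation. Each boundary orbit of $H \times H$ maps equivariantly to a product of two flag varieties of positive dimension. A fixed point of $A$ on the boundary would thus place $A$ in a proper parabolic subgroup, and hence in a proper Levi subgroup. This is impossible, as $H^A$ is finite. So $Z^A = A$. For every $\psi$, the variety $Z^{\ker \psi}$ is smooth, so each of its connected components meets $H$ in at most one component of $H^{\ker \psi}$. By \eqref{eqn components}, linked points of $Z^A$ are congruent modulo $T^w$.

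If $n$ were $R$-trivial, then after a change of coordinate there would be $\gamma \in H(L(t))^A$ with $\gamma(0) = 1$ and $\gamma(\infty) = n$, where $A$ fixes $t$. By Lemma \ref{lemma fixed points}, the points $1$ and $n$ would be linked. This contradicts $n \notin T^w$.
\end{proof}

\begin{remark}
Both groups in Theorem \ref{theorem example} satisfy the hypotheses of Theorem \ref{theorem solvable}. The group for $p=2$ also satisfies those of Theorem \ref{theorem main}, so the abelian sheaves of Corollary \ref{cor sheaf} can be nonzero.
\end{remark}

\end{document}
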